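\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\ct}{\mathcal T}
\newcommand{\cw}{\mathcal W}
\newcommand{\Nor}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\Skew}{\mathbf{Skew}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\mSet}{\mathbf{sSet}^{+}}
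\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\x}{\times}

\begin{document}

\title{Skew monoidal categories model monoidal $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that inverting the coherence constraints of a skew monoidal category produces a monoidal $\infty$-category, and that this identifies the homotopy theory of skew monoidal categories with that of all monoidal $\infty$-categories. No weak equivalences, enrichment or higher cells are given as data. In the same way, the braided and symmetric skew monoidal categories of Bourke and Lack model $\EE_2$-monoidal and symmetric monoidal $\infty$-categories, and skew bicategories model $(\infty,2)$-categories. When there is no braiding, the unit constraints may be taken to be invertible, so that a non-invertible associator alone accounts for all of the higher structure.
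\end{abstract}

\maketitle

\section{Introduction}

Start from Mac Lane's five axioms for a monoidal category, orient the constraints as
\[ a\colon (XY)Z\to X(YZ), \qquad \ell\colon IX\to X, \qquad r\colon X\to XI, \]
and stop asking that they be invertible. The result is Szlach\'anyi's notion of skew monoidal category \cite{Sz}. Its first examples came from quantum algebra: a bialgebra $B$, for instance, gives a skew product $X\otimes B\otimes Y$ on vector spaces.

A second source of examples is higher category theory, where a strict but skew structure often stands in for a weak monoidal one. Bourke \cite{Bourke} studied skew structures on model categories which become monoidal on the homotopy category. Bourke and Lack \cite{BL} found a notion of braiding for this setting, consisting of isomorphisms
\[ s\colon (XA)B\to (XB)A \]
subject to four axioms, and used its symmetric version to construct symmetric monoidal bicategories. The same notion appears in recent work on Gray-categories \cite{BLob}.

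It is natural to wonder how far this method reaches. Do these few axioms generate the coherence needed in every dimension? If so, which weak monoidal structures have a skew presentation? The answers also test the definition of braiding, whose three-variable form is not an obvious one.

We answer both questions here. A skew monoidal category $\cc$ has a distinguished class of morphisms, generated by its constraints under composition and tensor product. Inverting these gives an $\infty$-category $\Nor\cc$, which we call the \emph{normalization} of $\cc$. Write $\Skew_1$, $\Skew_2$ and $\Skew_\infty$ for the ordinary categories of skew monoidal, braided skew monoidal and symmetric skew monoidal categories. Our main result, Theorem~\ref{thm:main}, says that for $k=1,2,\infty$ normalization induces an equivalence
\[ \Skew_k[w^{-1}]\;\simeq\;\Alg_{\EE_k}(\Cat_\infty) \]
with the $\infty$-category of $\EE_k$-monoidal $\infty$-categories, where $w$ consists of the functors inducing equivalences of normalizations. Thus every monoidal $\infty$-category is presented by an ordinary category with a tensor product, a unit, three natural transformations and five equations. The four axioms of Bourke and Lack then correspond to the passage from $\EE_1$ to $\EE_2$.

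For $k=1$ one can do with less: by Theorem~\ref{thm:normal}, the equivalence still holds if $\ell$ and $r$ are required to be invertible. This fails for $k=2,\infty$. There is also a many-object version, Theorem~\ref{thm:bicat}, according to which the skew bicategories of Lack and Street \cite{LS-warpings} model $(\infty,2)$-categories.

The closest earlier result is that of Arakawa \cite{Arakawa}, who showed that monoidal and symmetric monoidal \emph{relative} categories model the corresponding $\infty$-categories. It builds on work of Barwick and Kan \cite{BK}, Thomason \cite{Thomason95} and Mandell \cite{Mandell}. There the weak equivalences are part of the data, and braidings are not treated. Our proof passes through a statement of the same type, Theorem~\ref{thm:rect}, whose analogue for spaces is due to Fiedorowicz, Stelzer and Vogt \cite{FSV}. We include a proof because these sources do not cover the case that we need. The new phenomenon is that, for skew structures, the weak equivalences can be dispensed with altogether.

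The paper is arranged as follows. In Section~\ref{sect:norm} we define normalization, give examples and state the main theorem. In Section~\ref{sect:coherence} we show that the operads for our three kinds of skew structure are $\EE_k$-operads. Section~\ref{sect:marked} treats skew monoidal categories with a chosen class of weak equivalences. In Section~\ref{sect:frames} we show how to store any such class in the constraints, and deduce the main theorem. Section~\ref{sect:normal} deals with invertible units and with skew bicategories. Two homotopical verifications are left to an appendix.

\section{Normalization of skew monoidal categories}\label{sect:norm}

We write tensor products by juxtaposition and composition with $\circ$. The axioms for a skew monoidal category are
\begin{align}
a\circ a&=1a\circ a\circ a1 && ((WX)Y)Z\to W(X(YZ)), \tag{M1}\label{M1}\\
\ell\circ a&=\ell1 && (IX)Y\to XY, \tag{M2}\label{M2}\\
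1\ell\circ a\circ r1&=1 && XY\to XY, \tag{M3}\label{M3}\\
a\circ r&=1r && XY\to X(YI), \tag{M4}\label{M4}\\
\ell\circ r&=1 && I\to I. \tag{M5}\label{M5}
\end{align}
A \emph{braiding} \cite[Definition~2.2]{BL} is a natural isomorphism $s\colon(XA)B\to(XB)A$ satisfying the following equations between maps out of $((XA)B)C$.
\begin{align}
s\circ s1\circ s&=s1\circ s\circ s1 \tag{B1}\label{B1}\\
s\circ a&=a1\circ s\circ s1 \tag{B2}\label{B2}\\
s\circ a1&=a\circ s1\circ s \tag{B3}\label{B3}\\
1s\circ a\circ a1&=a\circ a1\circ s \tag{B4}\label{B4}
\end{align}
It is a \emph{symmetry} if $s\circ s=1$. By \cite[Propositions~2.8 and~2.11]{BL}, every braiding satisfies
\begin{equation}\label{eq:units}
s\circ r=r1\colon XA\to(XI)A, \qquad s\circ r1=r\colon XA\to(XA)I.
\end{equation}

For $k=1,2,\infty$ respectively, a \emph{$k$-skew category} will mean a skew monoidal category, a braided one, or a symmetric one. The morphisms of $\Skew_k$ are the \emph{strict} functors, which preserve all of the structure on the nose. Categories are small; large examples are handled by enlarging the universe.

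\subsection*{Marked categories}

A \emph{marked category} is a category $\cc$ with a subcategory $\cw$ containing all isomorphisms, whose arrows are called marked. Its nerve, with the arrows of $\cw$ as marked edges, is an object $\nu(\cc,\cw)$ of the category $\mSet$ of marked simplicial sets. The functor $\nu$ is fully faithful and preserves products. The superscripts $\sharp$ and $\flat$ denote maximal and minimal markings.

We use the model structure on $\mSet$ of \cite[Section~3.1]{HTT}. It is combinatorial and cartesian, its cofibrations are the monomorphisms, and it is simplicial with tensors $K^\sharp\x X$. It presents $\Cat_\infty$, and $\nu(\cc,\cw)$ presents the $\infty$-categorical localization $\cc[\cw^{-1}]$. We call its weak equivalences \emph{marked equivalences}, and use the same term for functors of marked categories. A natural transformation with marked components gives a homotopy between the nerves of two such functors.

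A functor from a category $\ck$ to an $\infty$-category $\mathcal X$ is a \emph{localization} if it induces an equivalence $\ck[w^{-1}]\simeq\mathcal X$, where $w$ is the class of maps which it inverts. A functor between categories with weak equivalences is a \emph{homotopy equivalence} if it preserves weak equivalences and has an inverse, up to zigzags of natural weak equivalences, which also does so. It then induces an equivalence of localizations.

\begin{definition}
A \emph{marking} of a $k$-skew category $\cc$ is a subcategory which contains all isomorphisms and all components of $a$, $\ell$ and $r$, and is closed under tensor product. The \emph{canonical marking} $\cw_\cc$ is the smallest one. The \emph{normalization} of $\cc$ is the $\infty$-category $\Nor\cc=\cc[\cw_\cc^{-1}]$.
\end{definition}

The inverse image of a marking under a strict functor is a marking, so strict functors preserve canonical markings.

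\begin{theorem}\label{thm:main}
Let $k$ be $1$, $2$ or $\infty$. The normalization of a $k$-skew category carries a natural $\EE_k$-monoidal structure, with tensor product and unit induced by the given ones, and the resulting functor
\[ \Nor\colon\Skew_k\to\Alg_{\EE_k}(\Cat_\infty) \]
is a localization. In particular, every $\EE_k$-monoidal $\infty$-category is equivalent to the normalization of a $k$-skew category.
\end{theorem}

If $\cc$ is monoidal then $\Nor\cc$ is just $\cc$. Higher homotopy already appears, however, among the bialgebraic examples.

\begin{example}\label{ex:qcat}
Let $J$ be the nerve of the contractible groupoid on the set $\mathbb Z/2$. It is a commutative group, and so a commutative bialgebra, in the cartesian category of quasi-categories. By \cite[Remark~4.6]{BL} there is a symmetric skew structure on this category with product $X\x J\x Y$ and terminal unit. Here $a$ is invertible, $\ell$ is the projection $J\x X\to X$, and $r$ is a section of the projection $X\x J\to X$.

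The categorical equivalences form a marking. On the other hand, inverting $\ell$ identifies the two inclusions $X\to J\x X$ in the homotopy category. It therefore identifies naturally isomorphic functors, and inverts every categorical equivalence. So the normalization is $\Cat_\infty$ itself.
\end{example}

\section{Coherence}\label{sect:coherence}

In this section and the next two, $\ck$ denotes either one of the categories $\Skew_k$, or the full subcategory of $\Skew_1$ in which $\ell$, or $r$, or both, are invertible. In the latter case we put $k=1$.

Let $\cf$ be the free member of $\ck$ on a sequence of objects $x_1,x_2,\ldots$, called \emph{letters}. Its objects are the words formed from the letters and $I$. Its morphisms are generated under composition and tensor product by the structure maps and their stipulated inverses. Let $P(n)$ be the full subcategory on the words which use each of $x_1,\ldots,x_n$ exactly once, and no other letter. Under substitution these categories form an operad $P$ in $\Cat$, whose category of strict algebras is $\ck$.

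Let $\Lambda_k$ be the operad for strict monoidal, braided strict monoidal, or symmetric strict monoidal categories. The objects of $\Lambda_k(n)$ are the orderings of $n$ letters, and the morphisms are identities, braids, or permutations. The nerve of $\Lambda_k$ is an $\EE_k$-operad; for $k=2$ see \cite[Chapter~5]{Fresse}.

A braiding $c$ in the usual sense gives one in the skew sense by $s=1c$ \cite[Proposition~2.6]{BL}, and so there is a morphism of operads $\pi\colon P\to\Lambda_k$. It sends a word to its list of letters, and sends $a$, $\ell$ and $r$ to identities.

\begin{theorem}\label{thm:coherence}
Each $\pi\colon P(n)\to\Lambda_k(n)$ induces a homotopy equivalence of nerves. Thus the nerve of $P$ is an $\EE_k$-operad.
\end{theorem}

The proof uses the special role of left-bracketed words, familiar from the descriptions of free skew monoidal categories in \cite{LS-triang,BL-free,Veltri} and from the appendix of \cite{BL}. It does not require a full description of $\cf$.

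For a word $u$, let $T_u\colon\cf\to\cf$ send $X$ to $Xu$. We compose such functors in diagrammatic order and write a dot for horizontal composition, so that $(T_u\cdot T_v)X=(Xu)v$. The structure maps become natural transformations
\[ a\colon T_u\cdot T_v\to T_{uv},\qquad r\colon 1\to T_I,\qquad s\colon T_u\cdot T_v\to T_v\cdot T_u, \]
and each $f\colon u\to v$ gives $T_f\colon T_u\to T_v$. Equations \eqref{M1}, \eqref{M3} and \eqref{M4} read
\begin{equation}\label{eq:T1}
T_a\circ a\circ(a\cdot1)=a\circ(1\cdot a),\qquad T_\ell\circ a\circ(r\cdot1)=1,\qquad a\circ(1\cdot r)=T_r.
\end{equation}
When $k>1$, equations \eqref{B2}--\eqref{B4} and \eqref{eq:units} read
\begin{gather}
s\circ(1\cdot a)=(a\cdot1)\circ(1\cdot s)\circ(s\cdot1),\qquad
s\circ(a\cdot1)=(1\cdot a)\circ(s\cdot1)\circ(1\cdot s),\label{eq:T2}\\
T_s\circ a\circ(a\cdot1)=a\circ(a\cdot1)\circ(1\cdot s),\label{eq:T3}\\
s\circ(1\cdot r)=r\cdot1,\qquad s\circ(r\cdot1)=1\cdot r.\label{eq:T4}
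\end{gather}

For a list $\sigma=(y_1,\ldots,y_n)$ of letters put $T_\sigma=T_{y_1}\cdot\ldots\cdot T_{y_n}$. The transformations $1\cdot s\cdot1$ satisfy the braid relations, by \eqref{B1} and the interchange law, and are involutive if $k=\infty$. So each morphism $\beta\colon\sigma\to\tau$ of $\Lambda_k(n)$ determines $T_\beta\colon T_\sigma\to T_\tau$, compatibly with composition and juxtaposition. Define $\theta_u\colon T_{\pi u}\to T_u$ recursively by
\[ \theta_{x_i}=1,\qquad\theta_I=r,\qquad\theta_{uv}=a\circ(\theta_u\cdot\theta_v). \]

\begin{lemma}\label{lem:block}
Suppose that $k>1$, and let $c$ be the braiding of the list $\pi u$ past the list $\pi v$. Then $s\circ(\theta_u\cdot\theta_v)=(\theta_v\cdot\theta_u)\circ T_c$.
\end{lemma}

\begin{proof}
We use induction on the total size of $u$ and $v$. If both are letters there is nothing to prove. If either is $I$ then $c$ is an identity, and the claim follows from \eqref{eq:T4}. If $v=v_1v_2$, let $c_i$ be the braiding of $\pi u$ past $\pi v_i$. The first equation of \eqref{eq:T2} and two uses of the inductive hypothesis give
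\begin{align*}
s\circ(\theta_u\cdot\theta_v)
&=(a\cdot1)\circ(1\cdot s)\circ(s\cdot1)\circ(\theta_u\cdot\theta_{v_1}\cdot\theta_{v_2})\\
&=(a\cdot1)\circ(\theta_{v_1}\cdot\theta_{v_2}\cdot\theta_u)\circ(1\cdot T_{c_2})\circ(T_{c_1}\cdot1)\\
&=(\theta_v\cdot\theta_u)\circ T_c.
\end{align*}
If $u=u_1u_2$, the same calculation applies with the second equation of \eqref{eq:T2}.
\end{proof}

\begin{lemma}\label{lem:natural}
For each $f\colon u\to v$ in $P(n)$ we have $T_f\circ\theta_u=\theta_v\circ T_{\pi f}$.
\end{lemma}

\begin{proof}
The property is stable under composition and inverses. It is stable under tensor product because $T_{fg}\circ a=a\circ(T_f\cdot T_g)$. So it is enough to consider the structure maps. For $a$, $\ell$ and $r$ it follows from the three equations \eqref{eq:T1}. For $s\colon(uv)t\to(ut)v$, equation \eqref{eq:T3} and Lemma~\ref{lem:block} give
\begin{align*}
T_s\circ\theta_{(uv)t}&=a\circ(a\cdot1)\circ(1\cdot s)\circ(\theta_u\cdot\theta_v\cdot\theta_t)\\
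&=a\circ(a\cdot1)\circ(\theta_u\cdot\theta_t\cdot\theta_v)\circ(1\cdot T_c)
=\theta_{(ut)v}\circ T_{\pi s}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Evaluating $T_\sigma$ and $T_\beta$ at $I$ defines a functor $\iota\colon\Lambda_k(n)\to P(n)$ with $\pi\iota=1$. By Lemma~\ref{lem:natural} and the naturality of $\ell$, the composites
\[ \xymatrix{ \iota\pi u\ar[r]^-{(\theta_u)_I} & Iu\ar[r]^-{\ell} & u } \]
form a natural transformation $\iota\pi\to1$.
\end{proof}

\section{Marked skew monoidal categories}\label{sect:marked}

Call an operad $O$ in $\Cat$ \emph{ordered} if each object of $O(n)$ comes with a linear order on its $n$ inputs, compatibly with permutation and substitution. The symmetric groups then act freely. The operad $P$ is ordered by reading each word from left to right.

Marking every morphism of $O$ makes it an operad in marked categories and, on applying $\nu$, in $\mSet$. Write $\Alg^m_O$ and $\Alg^+_O$ for the two categories of strict algebras, with the marked equivalences as weak equivalences. In particular $\ck^m=\Alg_P^m$ is the category of members of $\ck$ equipped with a marking. We write $\Alg_O(\Cat_\infty)$ for the $\infty$-category of algebras over the nerve of $O$.

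\begin{proposition}\label{prop:PS}
For an ordered operad $O$, the comparison functor $\Alg^+_O\to\Alg_O(\Cat_\infty)$ is a localization, and it inverts precisely the marked equivalences.
\end{proposition}

\begin{proof}
We use the following case of the rectification theorem of \cite[Section~7]{PS}; see also \cite[Theorem~4.10]{Haugseng}. Suppose that the symmetric groups act freely on a simplicial operad, and that its algebras in $\mSet$ have a model structure with weak equivalences and fibrations created in $\mSet$. Then this model category presents the $\infty$-category of algebras in $\Cat_\infty$, compatibly with the forgetful functors. The model structure exists by Lemma~\ref{lem:admissible}.
\end{proof}

\begin{theorem}\label{thm:rect}
For an ordered operad $O$, the functor $\nu\colon\Alg^m_O\to\Alg^+_O$ is a homotopy equivalence.
\end{theorem}

Given $M\in\Alg_O^+$, we shall construct $SM\in\Alg^m_O$ as a Grothendieck construction, in the manner of \cite{Thomason79}, over a category of free algebras mapping to $M$.

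By a \emph{cell} we mean one of the marked categories $[n]^\flat$ with $n\ge0$, or $[1]^\sharp$. We identify a finite list $K$ of cells with its disjoint union. The free marked $O$-algebra on $K$ is
\[ FK=\coprod_{n\ge0}\bigl(O(n)^\sharp\x K^n\bigr)/\Sigma_n. \]
The actions of $\Sigma_n$ are free on objects, so the quotients commute with $\nu$. Hence $\nu FK$ is the free object of $\Alg_O^+$ on $\nu K$.

Let $\cj$ be the following category. An object $J$ is a list $K$ together with an algebra map $f_J\colon\nu FK\to M$; we write $F_J$ for $FK$. A morphism $g\colon J\to J'$ is a map $F_J\to F_{J'}$ in $\Alg^m_O$ with $f_{J'}\circ\nu g=f_J$. Concatenation of lists gives $\cj$ a strictly associative and unital choice of finite coproducts.

An object of $SM$ is a pair $(J,x)$ with $x\in F_J$. A morphism $(J,x)\to(J',x')$ is a pair $(g,u)$ with $g\colon J\to J'$ and $u\colon gx\to x'$, and it is marked when $u$ is. Composition is given by $(g',u')\circ(g,u)=(g'g,\,u'\circ g'u)$.

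We make $SM$ into an $O$-algebra. For $o\in O(n)$ and $J_1,\ldots,J_n\in\cj$, let $J_o$ be the concatenation of the $J_j$ in the order belonging to $o$, with injections $i_j$. Put
\[ o\bigl((J_1,x_1),\ldots,(J_n,x_n)\bigr)=\bigl(J_o,\;o(i_1x_1,\ldots,i_nx_n)\bigr). \]
Given $\varphi\colon o\to o'$ and morphisms $(g_j,u_j)\colon(J_j,x_j)\to(J'_j,x'_j)$, let $g\colon J_o\to J'_{o'}$ be the unique map with $gi_j=i'_jg_j$ for all $j$, and put
\[ \varphi\bigl((g_1,u_1),\ldots,(g_n,u_n)\bigr)=\bigl(g,\;\varphi(i'_1u_1,\ldots,i'_nu_n)\bigr). \]
This is well typed and functorial because $g$ is an algebra map, and it preserves markings. The algebra axioms hold in the first coordinate because the orders are compatible with permutation and substitution and concatenation is strictly associative. They hold in the second because they hold in each $F_J$.

Given an $n$-simplex $(J_0,x_0)\to\cdots\to(J_n,x_n)$ of $\nu SM$, push all of the $x_j$ and the maps between them forward to $F_{J_n}$, and apply $f_{J_n}$ to the resulting $n$-simplex. The morphisms of $\cj$ lie over $M$, so this defines a map of marked simplicial sets
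\[ \varepsilon\colon\nu SM\to M. \]
It is an algebra map, since each $f_J$ is one. Both $SM$ and $\varepsilon$ are natural in $M$.

\begin{proposition}\label{prop:counit}
The map $\varepsilon$ is a marked equivalence.
\end{proposition}

We prove this in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
By Proposition~\ref{prop:counit}, the functor $S$ preserves marked equivalences and $\varepsilon\colon\nu S\to1$ is a natural weak equivalence. As $\nu$ is fully faithful, $\varepsilon\nu$ comes from a natural weak equivalence $S\nu\to1$.
\end{proof}

Together with Theorem~\ref{thm:coherence} and Proposition~\ref{prop:PS}, this gives:

\begin{corollary}\label{cor:marked}
For $(\cc,\cw)\in\ck^m$, the $\infty$-category $\cc[\cw^{-1}]$ is naturally $\EE_k$-monoidal, with the induced tensor product and unit. The resulting functor $\ck^m\to\Alg_{\EE_k}(\Cat_\infty)$ is a localization at the marked equivalences.
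\end{corollary}

\section{Removing the marking}\label{sect:frames}

Fix $(\cc,\cw)\in\ck^m$. We shall enlarge $\cc$, without changing its localization, so that the arrows of $\cw$ appear as associators.

Let $\ca$ be the full subcategory of the arrow category of $\cc$ whose objects are the arrows $X=(w\colon X_0\to X_1)$ of $\cw$. With the pointwise structure and marking, $\ca$ belongs to $\ck^m$. Let $D\colon\cc\to\ca$ send each object to its identity arrow.

The monotone maps $[1]\to[1]$ form a poset $E=\{-<e<+\}$, in which $e$ is the identity and $-$ and $+$ are constant. Under composition we have $pq=p$ if $p\ne e$, and $eq=q$. For $p\in E$ put $X^p=X\circ p$. Thus
\[ X^-=DX_0,\qquad X^e=X,\qquad X^+=DX_1,\qquad (X^p)^q=X^{pq}. \]
Each $(-)^p$ is a strict endofunctor of $\ca$. Each inequality $p\le q$ gives a \emph{canonical map} $X^p\to X^q$, which is marked, natural in $X$, and compatible with tensor products. The canonical map $X^-\to X^+$ is $Dw$. The functor $D$ is a marked equivalence, since $X\mapsto X_0$ is a retraction for it and $X^-\to X$ is marked.

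The basic idea is to use the product $X\star Y=X^+Y^-$. This applies a monad to one factor and a comonad to the other, a pattern which occurs in \cite{Sz-monoids} and in the skew warpings of \cite{LS-skew}. In $(X\star Y)\star Z$ the middle object contributes $Y_0$, while in $X\star(Y\star Z)$ it contributes $Y_1$, so the associator must pass along $Y_0\to Y_1$. To keep control of the units we allow the exponents to vary.

\begin{definition}
A \emph{frame} is a poset $\ct$ with a monotone multiplication having a two-sided unit $1$ and satisfying $(tu)v\le t(uv)$, together with an upward closed subset $U$ and a downward closed subset $L$, subject to the following conditions.
\begin{enumerate}[(F1)]
\item If $t$ or $u$ lies in $U$ then so does $tu$, and likewise for $L$.
\item The nerve of $\ct$ is contractible.
\item There are $t\in L$ and $v\in U$ such that $tv$ is joined to $1$ by a zigzag of inequalities of the form $(xy)z\le x(yz)$.
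\end{enumerate}
The \emph{trivial} frame has $\ct=U=L=\{1\}$. A frame is \emph{normal} if $1\notin U\cup L$.
\end{definition}

Given a frame, define monotone maps $m,n\colon\ct\to E$ by putting $m(t)=+$ for $t\in U$ and $n(t)=-$ for $t\in L$, and letting all other values be $e$. Then
\begin{equation}\label{eq:ineq}
m(u)m(v)\le m(uv),\qquad n(t)m(v)\le m(v)n(t),\qquad n(tu)\le n(u)n(t).
\end{equation}
The first and last of these come from (F1). The second is an equality if $n(t)=e$, and otherwise its left side is $-$.

Let $\cc'$ be the marked category $\ct^\sharp\x\ca$, with unit $(1,DI)$ and product
\[ (t,X)\star(u,Y)=\bigl(tu,\;X^{m(u)}Y^{n(t)}\bigr). \]
The two bracketings of $(t,X)$, $(u,Y)$ and $(v,Z)$ are
\[ \Bigl((tu)v,\;\bigl(X^{m(u)m(v)}Y^{n(t)m(v)}\bigr)Z^{n(tu)}\Bigr)
\quad\text{and}\quad
\Bigl(t(uv),\;X^{m(uv)}\bigl(Y^{m(v)n(t)}Z^{n(u)n(t)}\bigr)\Bigr). \]
Define the associator by applying the canonical maps given by \eqref{eq:ineq}, followed by the associator of $\ca$. The unit constraints have second components
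\[ \xymatrix{ (DI)X^{n(1)}\ar[r] & (DI)X\ar[r]^-{\ell} & X }
\quad\text{and}\quad
\xymatrix{ X\ar[r]^-{r} & X(DI)\ar[r] & X^{m(1)}(DI), } \]
where the unlabelled arrows are canonical. For the trivial frame we have $(X\star Y)\star Z=(X^+Y^-)Z^-$, and if $\cc$ is braided we take the braiding of $\ca$ at these three objects.

\begin{proposition}\label{prop:frame}
These data make $\cc'$ a marked skew monoidal category, functorially in $(\cc,\cw)$.
\begin{enumerate}[(a)]
\item If the frame is trivial and $\cc$ is braided or symmetric, then so is $\cc'$.
\item If the frame is normal and $\ell$ or $r$ is invertible in $\cc$, then the same constraint is invertible in $\cc'$.
\item The functor $\cc\to\cc'$ sending $X$ to $(1,DX)$ is strict and injective, and is a marked equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
The product is functorial because $m$ and $n$ are monotone. The constraints are natural because those of $\ca$ are, and because any two parallel composites of canonical maps agree. Marked maps are closed under $\star$, and the constraints are marked.

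We check all of the axioms at once. Let $\omega$ be a word in $j$ letters. Its value in $\cc'$ at objects $(t_i,X_i)$ has the form
\[ \bigl(\omega(t_1,\ldots,t_j),\;\omega(X_1^{p_1},\ldots,X_j^{p_j})\bigr), \]
where the exponents depend only on $\omega$ and the $t_i$. Let $\varphi\colon\omega\to\omega'$ be a morphism of the operad for $\Skew_k$. Say that a map between the values of $\omega$ and $\omega'$ is \emph{standard over $\varphi$} if its second component consists of canonical maps $X_i^{p_i}\to X_i^{p'_i}$ followed by $\varphi$. There is at most one such map, since $\ct$ and $E$ are posets.

By naturality of $\varphi$ in $\ca$, a composite of standard maps is standard over the composite. The functors $(-)^p$ are strict and the canonical maps respect tensor products. Hence a $\star$-product of standard maps is standard, and each structure map of $\cc'$, taken at values of words, is standard over the corresponding generator. The two sides of any axiom are therefore standard over the same morphism, and so are equal. This proves the first assertion and (a).

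For a normal frame we have $m(1)=n(1)=e$, which gives (b). Since $(DX)^p=DX$ for all $p$, the functor in (c) is strict. It is a marked equivalence by (F2) and the corresponding fact for $D$.
\end{proof}

\begin{proposition}\label{prop:key}
For every $w\in\cw$, the map $(1,Dw)$ becomes invertible in $\Nor\cc'$.
\end{proposition}

\begin{proof}
Call a map of $\cc'$ \emph{good} if it becomes invertible in $\Nor\cc'$. Good maps have the two-out-of-three property. For $z\in\ct$, the maps $(z,Da)$, $(z,D\ell)$ and $(z,Dr)$ are components of the constraints of $\cc'$, and so are good.

Take $t$ and $v$ as in (F3), and regard $w$ as an object $X$ of $\ca$. The associator of $\cc'$ at $(t,DI)$, $(1,X)$, $(v,DI)$ is
\[ \xymatrix@C=3.5pc{ \bigl(tv,D((IX_0)I)\bigr)\ar[r]^-{D((1w)1)} & \bigl(tv,D((IX_1)I)\bigr)\ar[r]^-{Da} & \bigl(tv,D(I(X_1I))\bigr). } \]
So its first factor is good. By the naturality of $r$ and of $\ell$, the map $(tv,Dw)$ is good too.

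Now consider an inequality $(xy)z\le x(yz)$ in $\ct$ and an object $A$ of $\cc$. The associator at $(x,DA)$, $(y,DI)$, $(z,DI)$ is the map
\[ \bigl((xy)z,\,D((AI)I)\bigr)\to\bigl(x(yz),\,D((AI)I)\bigr) \]
with identity second component, followed by $(x(yz),Da)$. So the displayed map is good. Using $r$ twice, so is the map $((xy)z,DA)\to(x(yz),DA)$ with identity second component. This is natural in $A$, so $((xy)z,Dw)$ is good if and only if $(x(yz),Dw)$ is. Following the zigzag in (F3), we conclude that $(1,Dw)$ is good.
\end{proof}

\begin{theorem}\label{thm:unmark}
Suppose that there is a frame for which $\cc'$ lies in $\ck$ whenever $\cc$ does. Then the functor $c\colon\ck\to\ck^m$ which assigns the canonical marking is a homotopy equivalence, where a map of $\ck$ is a weak equivalence if $c$ sends it to one. Consequently $\Nor\colon\ck\to\Alg_{\EE_k}(\Cat_\infty)$ is a localization.
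\end{theorem}

\begin{proof}
For $(\cc,\cw)\in\ck^m$, let $(\cc^\infty,\cw^\infty)$ be the union of the sequence $\cc\to\cc'\to\cc''\to\cdots$ in $\ck^m$. By Proposition~\ref{prop:frame}(c), the inclusion of $(\cc,\cw)$ has as nerve a transfinite composite of trivial cofibrations, and so is a marked equivalence.

An arrow of $\cw^\infty$ is marked at some finite stage. By Proposition~\ref{prop:key} it becomes invertible in the normalization of the next stage, and hence in $\Nor\cc^\infty$. By the universal property of localization, the identity functor $c(\cc^\infty)\to(\cc^\infty,\cw^\infty)$ is a marked equivalence.

Define $\Gamma\colon\ck^m\to\ck$ by $\Gamma(\cc,\cw)=\cc^\infty$. We have natural marked equivalences
\[ \xymatrix{ (\cc,\cw)\ar[r] & (\cc^\infty,\cw^\infty) & c\,\Gamma(\cc,\cw).\ar[l] } \]
So $\Gamma$ preserves weak equivalences, and $c\Gamma$ is naturally weakly equivalent to the identity. If $\cw$ is the canonical marking, the left arrow factors through the right one. The natural strict functor $\cc\to\Gamma c\,\cc$ is then a weak equivalence by two-out-of-three. The last sentence of the theorem follows from Corollary~\ref{cor:marked}.
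\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:unmark} to the trivial frame, using Proposition~\ref{prop:frame}(a).
\end{proof}

\subsection*{Consequences}

The canonical marking does not depend on the braiding, and the maps $\pi$ are compatible with the inclusion $\Lambda_1\to\Lambda_2$. So normalization commutes with forgetting the braiding, and we obtain:

\begin{corollary}
A braiding on a skew monoidal category $\cc$ extends the monoidal structure of $\Nor\cc$ to an $\EE_2$-monoidal one. Every such extension comes from a braiding on some skew monoidal category whose normalization is monoidally equivalent to $\Nor\cc$.
\end{corollary}

The next result lifts the passage to the homotopy category in \cite[Section~5]{Bourke} to the underlying $\infty$-category, and includes the braided case.

\begin{corollary}
Let $\cc$ be a $k$-skew category with a model structure. Suppose that the cofibrant objects contain $I$ and are closed under tensor product, that the tensor product preserves weak equivalences between them, and that the constraints at cofibrant objects are weak equivalences. Then the underlying $\infty$-category of $\cc$ is $\EE_k$-monoidal under the derived tensor product.
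\end{corollary}

\begin{proof}
The weak equivalences form a marking of the full subcategory of cofibrant objects, whose localization is the underlying $\infty$-category. Apply Corollary~\ref{cor:marked}.
\end{proof}

With $k=\infty$, this applies to the strict algebras for any accessible symmetric pseudo-commutative 2-monad on $\Cat$, by \cite[Corollary~6.3]{BL} and \cite[Proposition~6.5]{Bourke}.

\section{Normal skew monoidal categories and skew bicategories}\label{sect:normal}

We now ask which of the three constraints need to be non-invertible, and then pass to the many-object setting.

\subsection{Invertible unit constraints}

\begin{lemma}\label{lem:normalframe}
There is a normal frame.
\end{lemma}

\begin{proof}
Let $B$ be the monoid generated by $x$ and $y$ subject to $xy=1$. Each element is uniquely of the form $y^ix^j$, and those with $i\ge2$ form the right ideal $R=y^2B$. Let $\ct_1=(B\setminus R)\cup\{\top\}$, where $\top$ is a greatest element and the other elements are pairwise incomparable. Let $\top$ be absorbing. Multiply other elements as in $B$, replacing the result by $\top$ if it lies in $R$. This multiplication is monotone and has unit $1$.

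We check that $(tu)v\le t(uv)$. If one of the three factors is $\top$ then so are both sides. Otherwise each side is either $\top$ or the product $tuv$ in $B$. If the left side is $\top$ then $tu$ or $tuv$ lies in $R$. As $R$ is a right ideal, $tuv\in R$ in either case, and so the right side is $\top$ as well. A particular instance of the inequality is
\[ 1=(x^2y)y\;\le\;x^2(yy)=\top. \]

Let $\ct_2$ be $\ct_1$ with both order and multiplication reversed. It again satisfies $(tu)v\le t(uv)$. It has an absorbing least element $\bot$, and $\bot\le1$ is an instance of this inequality. Put
\[ \ct=\ct_1\x\ct_2,\qquad U=\{\top\}\x\ct_2,\qquad L=\ct_1\x\{\bot\}. \]
Then (F1) holds and $1\notin U\cup L$. Condition (F2) holds since $\ct_1$ has a greatest element and $\ct_2$ a least one. For (F3), take $t=(1,\bot)$ and $v=(\top,1)$, and use the zigzag $(\top,\bot)\le(\top,1)\ge(1,1)$.
\end{proof}

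Combining this with Proposition~\ref{prop:frame}(b) and Theorem~\ref{thm:unmark}, we get:

\begin{theorem}\label{thm:normal}
Normalization remains a localization onto $\Alg_{\EE_1}(\Cat_\infty)$ when it is restricted to the skew monoidal categories in which $\ell$ is invertible, or $r$ is invertible, or both are.
\end{theorem}

There is no such result in the braided case. A braided skew monoidal category with invertible $\ell$ is monoidal \cite[Proposition~2.12]{BL}, and so is its own normalization. Nor is a single non-invertible unit constraint enough.

\begin{proposition}
If $a$ and one of $\ell$ and $r$ are invertible in $\cc$, then $\Nor\cc$ is an ordinary category.
\end{proposition}

\begin{proof}
Reversing both the arrows and the tensor product interchanges $\ell$ and $r$, so we may suppose that $r$ is invertible. Put $GX=IX$. Every map $1\ell$ is invertible by \eqref{M3}, and $\ell_{GX}$ is invertible by \eqref{M2} and \eqref{M5}. So $\ell\colon G\to1$ is a coreflection onto a full subcategory $\cc_0$. There are natural isomorphisms $G(XY)\cong(GX)Y\cong(GX)(GY)$, so the maps inverted by $G$ form a marking. Inverting $\ell$ already inverts all of these maps. Hence $\Nor\cc$ is the localization at the maps inverted by $G$, which is $\cc_0$.
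\end{proof}

\begin{remark}
For $k=1$ this settles seven of the eight ways of asking some of $a$, $\ell$ and $r$ to be invertible. The remaining case is that in which only $a$ is invertible. Example~\ref{ex:qcat} shows that higher homotopy occurs there, but we do not know whether every monoidal $\infty$-category does. For $k>1$ we leave open this case and also the one in which only $r$ is invertible.
\end{remark}

\subsection{Skew bicategories}

A \emph{skew bicategory} \cite{LS-warpings} has the data of a bicategory, with constraints $a$, $\ell$ and $r$ which need not be invertible and which satisfy \eqref{M1}--\eqref{M5}. A marking is a class of 2-cells which contains the invertible ones and the constraints, and is closed under both compositions. As before there is a canonical marking, preserved by strict morphisms.

We model $(\infty,2)$-categories, as in \cite{Lurie2}, by the category $\mathbf C$ of $\mSet$-enriched categories. Its weak equivalences are the functors which are marked equivalences on homs and are essentially surjective up to equivalence. We write $\Cat_{(\infty,2)}$ for the localization.

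\begin{theorem}\label{thm:bicat}
A skew bicategory $\cb$ determines an $(\infty,2)$-category $\Nor\cb$ with the same objects, whose homs are the localizations of those of $\cb$ at the canonical marking. The functor $\Nor$ from skew bicategories and strict morphisms to $\Cat_{(\infty,2)}$ is a localization. The same is true for the full subcategory in which $\ell$ and $r$ are invertible.
\end{theorem}

\begin{proof}
Let $P$ be the operad for the corresponding one-object structures, and let $P'(n)\subseteq P(n)$ be spanned by the words whose letters occur in order. Then $P'$ is a non-symmetric operad, and each $P'(n)$ has contractible nerve by Theorem~\ref{thm:coherence}. Let $\mathbf A$ be the category of graphs $M$ enriched in $\mSet$, with arbitrary sets of objects, equipped with associative and unital actions
\[ \nu P'(n)^\sharp\x M(x_0,x_1)\x\cdots\x M(x_{n-1},x_n)\to M(x_0,x_n). \]
Marked skew bicategories of the kind under consideration are the same structures in marked categories. Call a map a \emph{local equivalence} if it is bijective on objects and a marked equivalence on each hom. We compare the various categories in three steps, using these as weak equivalences.

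First, the construction of Section~\ref{sect:frames} applies to each hom. The new hom-categories are $\ct^\sharp\x\ca(x,y)$, where $\ca(x,y)$ is the category of marked arrows in $\cb(x,y)$, and composition is given by the formula for $\star$. We use the trivial frame, or that of Lemma~\ref{lem:normalframe} if the unit constraints are to be invertible. The proofs of Propositions~\ref{prop:frame} and~\ref{prop:key} and of Theorem~\ref{thm:unmark} are unchanged, each $I$ being read as the appropriate identity 1-cell. So the canonical marking is a homotopy equivalence from unmarked to marked skew bicategories.

Second, the construction of Section~\ref{sect:marked} applies to $M\in\mathbf A$. Each cell in a list $K$ now carries a label $(x,y)$, a pair of objects of $M$. This makes $K$ a graph on the objects of $M$, and $FK$ is the free algebra on it. The maps $f_J$ and the morphisms of $\cj$ are taken to be the identity on objects. The category $SM(x,y)$ has as objects the pairs $(J,\xi)$ with $\xi\in F_J(x,y)$, and the operations are given by the same formulas. A morphism of $\cj$ is determined by its values on the cells, so relabelling cells makes $S$ functorial for all maps of $\mathbf A$. The proof of Proposition~\ref{prop:counit}, applied to each hom, shows that $\varepsilon$ is a local equivalence. So $\nu$ is a homotopy equivalence from marked skew bicategories to $\mathbf A$.

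Third, $\mathbf C$ is the full subcategory of $\mathbf A$ on which $P'$ acts through the terminal operad. Let $F$ and $F_0$ be the monads on $\mSet$-graphs for $\mathbf A$ and $\mathbf C$. The monad map $F\to F_0$ is a local equivalence at every graph, since the $P'(n)$ are contractible. The realization of simplicial objects, recalled in the appendix, preserves finite products and levelwise marked equivalences. So the bar constructions give natural local equivalences
\[ \xymatrix{ M & |FF^\bullet M|\ar[l]\ar[r] & |F_0F^\bullet M|=:QM } \]
in $\mathbf A$, the first by the usual extra degeneracy, and $QM$ lies in $\mathbf C$. If $M\in\mathbf C$, the first map factors naturally through the second, by a map $QM\to M$ which is then a local equivalence. So $Q\colon\mathbf A\to\mathbf C$ is a homotopy equivalence.

Define $\Nor$ to be the composite of these three homotopy equivalences, followed by $\mathbf C\to\Cat_{(\infty,2)}$. Local equivalences are weak equivalences of $\mathbf C$. The composite is therefore still a homotopy equivalence when we use all weak equivalences of $\mathbf C$ and their inverse images, and the result follows.
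\end{proof}

\appendix

\section{Completion of the proofs in Section~\ref{sect:marked}}

We first supply the model structure needed in Proposition~\ref{prop:PS}.

\begin{lemma}\label{lem:admissible}
If $O$ is ordered, then $\Alg^+_O$ has a model structure whose weak equivalences and fibrations are created in $\mSet$.
\end{lemma}

\begin{proof}
Filtered colimits of algebras are formed in $\mSet$. By the transfer theorem it is therefore enough to show that if $j$ is a trivial cofibration, then any pushout $A\to A'$ of the free algebra map on $j$ is a trivial cofibration in $\mSet$.

By the standard filtration \cite[Section~7]{Harper}, $A\to A'$ is a countable composite of pushouts of the maps $O_A(n)\x_{\Sigma_n}j^{\square n}$ for $n\ge1$. Here $j^{\square n}$ is the iterated pushout product, which is a trivial cofibration. The object $O_A(n)$ is the quotient of $\coprod_p\nu O(p+n)^\sharp\x A^p$ by the relations expressing permutation of, and substitution into, the first $p$ inputs.

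These relations do not affect the order of the last $n$ inputs. So the vertices of $O_A(n)$ map equivariantly to the set of orderings of $n$ letters, and $\Sigma_n$ acts freely on $O_A(n)$. It follows that $O_A(n)$ is built from the empty object by attaching maps $\Sigma_n\x i$, with $i$ a cofibration. Thus $O_A(n)\x_{\Sigma_n}j^{\square n}$ is a transfinite composite of pushouts of the trivial cofibrations $i\,\square\,j^{\square n}$.
\end{proof}

The \emph{realization} of a simplicial object $X_\bullet$ in $\mSet$ is $|X|=\int^p(\Delta^p)^\sharp\x X_p$. This is the diagonal simplicial set, with marked edges those of $X_1$. Realization preserves finite products. It also preserves levelwise marked equivalences, since every simplicial object is Reedy cofibrant. For a diagram $X\colon\cj\to\mSet$, let $\hocolim X$ be the realization of
\[ [p]\mapsto\coprod_{J_0\to\cdots\to J_p}X_{J_0}. \]

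\begin{lemma}\label{lem:hocolim}
Let $X\colon\cj\to\mSet$ have a cocone to $Y$. Suppose that, for every cell $K$ and every $y\colon\nu K\to Y$, the category of pairs $(J,x)$ with $x\colon\nu K\to X_J$ a lifting of $y$ has an initial object. Then $\hocolim X\to Y$ is a marked equivalence.
\end{lemma}

\begin{proof}
Let $Z_n$ be the nerve of the category of elements of $J\mapsto(X_J)_n$, and let $Z_+\subseteq Z_1$ be the corresponding nerve for the sets of marked edges. Regard the set $Y_n$ of $n$-simplices and the set $Y_+$ of marked edges as discrete simplicial sets. By hypothesis the maps $Z_n\to Y_n$ and $Z_+\to Y_+$ have contractible fibres, and so are weak homotopy equivalences.

The coend $\int^nZ_n^\sharp\x(\Delta^n)^\flat$ has the same underlying simplicial set as $\hocolim X$. Its marked edges are the pairs consisting of an arrow $J_0\to J_1$ and a degenerate edge of $X_{J_0}$. In $\hocolim X$, any marked edge of $X_{J_0}$ is allowed. So $\hocolim X$ is the pushout of
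\[ \xymatrix{ Z_+^\sharp\x(\Delta^1)^\sharp & Z_+^\sharp\x(\Delta^1)^\flat\ar[l]\ar[r] & \int^nZ_n^\sharp\x(\Delta^n)^\flat. } \]
Likewise $Y$ is the pushout of the same diagram formed from $Y_+$ and the $Y_n$.

The map between the two diagrams is a marked equivalence on the first two terms. It is also one on the third, because $(\Delta^\bullet)^\flat$ is Reedy cofibrant, as is every simplicial object in simplicial sets. The left-hand arrows are cofibrations and all objects are cofibrant, so the gluing lemma applies.
\end{proof}

The remaining argument follows Thomason's proof of his homotopy colimit theorem \cite{Thomason79}.

\begin{proof}[Proof of Proposition~\ref{prop:counit}]
For $J\in\cj$, let $S_J$ be the category whose objects are the pairs $(h,x)$ with $h\colon J'\to J$ and $x\in F_{J'}$. Its morphisms are the morphisms of $SM$ which commute with the maps to $J$, marked as in $SM$. This is functorial in $J$, and the forgetful functors $S_J\to SM$ form a cocone.

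Pushing forward along $h$ gives a functor $\varepsilon_J\colon S_J\to F_J$, natural in $J$. It has the section $x\mapsto(1,x)$, and the maps $(h,1)\colon(h,x)\to(1,hx)$ are natural and marked. So $\varepsilon_J$ is a marked equivalence. By the definition of $\varepsilon$ there is a commutative square
\[ \xymatrix{
\hocolim_J\nu S_J\ar[r]\ar[d] & \nu SM\ar[d]^{\varepsilon}\\
\hocolim_J\nu F_J\ar[r] & M } \]
whose left side is a marked equivalence. It remains to apply Lemma~\ref{lem:hocolim} to the two horizontal maps.

For the top one, take a cell of $SM$ with last vertex $(J',x)$. A lifting of it to $S_J$ amounts to a map $J'\to J$, so the category of liftings is $J'/\cj$.

For the bottom one, a cell $y\colon\nu K\to M$ extends uniquely to an algebra map $\nu FK\to M$, which is an object $J_y$ of $\cj$. Since $FK$ is free and $\nu$ is fully faithful, a lifting of $y$ to $\nu F_J$ amounts to a map $J_y\to J$. So the category of liftings is $J_y/\cj$.

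Both of these categories have initial objects.
\end{proof}

\end{document}
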